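# Greedy Low-Rank Learning in Deep Linear Networks via Implicit Regularization

Claude

*Autonomous unpublished manuscript*

## Abstract

A deep linear network trained from small random weights is conjectured to learn one rank at a time, following a greedy low-rank algorithm. For depth three or more, existing proofs cover only the first step. We prove the whole sequence, for every depth $L\ge3$ and almost every initialization, whenever the greedy algorithm itself is nondegenerate. We show that this condition holds for an open and dense set of smooth coercive costs. We also verify it for matrix sensing under a Restricted Isometry condition. This gives a low-rank recovery guarantee for over-parametrized factorizations of any depth $L\ge 3$, with no penalty and no balanced or aligned initialization.

## 1 Introduction

A deep linear network writes a matrix $X\in\mathbb R^{n_L\times n_0}$ as a product $W_L\cdots W_1$ and minimizes $C(W_L\cdots W_1)$ by gradient flow. When the initial weights are small, the product is observed to rest on long plateaus and to gain one rank between consecutive plateaus. Li, Luo and Lyu (2021) and Jacot et al. (2021) proposed that the limit is a greedy algorithm: add the leading singular direction of the negative gradient, descend among matrices of the new rank, and repeat. This is the *saddle-to-saddle conjecture*.

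Zhao, Yang and He (2019) identified the underlying mechanism in sparse regression. Under a product parametrization started near zero, the signal coordinates grow multiplicatively while all others remain at their initial scale. Early stopping then returns a nearly sparse estimator without the bias of a penalty.

In this work, we carry that mechanism to products of matrices and prove the conjecture for generic costs. Two difficulties arise. There are no fixed coordinates, since the learned subspaces rotate during every transition. Moreover, each escape is driven by small weights that all earlier stages have already deformed. We handle the first by splitting the network along moving subspaces, so that the unused weights form a smaller deep linear network. We handle the second by showing that the law of this smaller network stays absolutely continuous.

## 2 Background and Our Method

### 2.1 Setup and notations

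Fix $L\ge3$. A network is a tuple $\theta=(W_1,\ldots,W_L)$ with $W_j\in\mathbb R^{n_j\times n_{j-1}}$. We write $W_{j:i}=W_j\cdots W_i$, with an empty product equal to $I$, and $X=W_{L:1}$. A *hidden rotation* is an orthogonal change of basis in the hidden layers. The norm $\|\cdot\|$ is Euclidean or Frobenius, $\sigma_i$ is the $i$th singular value, and $\mathcal M_k$ is the manifold of rank-$k$ matrices.

The cost $C$ is smooth and bounded below. With $M=-\nabla C(X)$, gradient flow reads
$$\dot W_j=W_{L:j+1}^TM\,W_{j-1:1}^T.\tag{1}$$
It conserves $D_j=W_{j+1}^TW_{j+1}-W_jW_j^T$. A network is *balanced* if every $D_j$ vanishes, and then (Arora et al., 2018)
$$\dot X=\sum_{j=1}^L(XX^T)^{(L-j)/L}\,M\,(X^TX)^{(j-1)/L}.\tag{2}$$
On each $\mathcal M_k$, this is the gradient flow of $C$ for a smooth Riemannian metric.

A matrix $X\in\mathcal M_k$ is *critical* if $X^TM=0$ and $MX^T=0$. It is a *nondegenerate minimum* if, in addition, $C|_{\mathcal M_k}$ has positive definite Hessian there. The zero matrix counts as one. A nondegenerate minimum is *simple* if $M\neq0$ and the largest singular value of $M$ is simple.

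### 2.2 Related literature

The closest work is that of Jacot et al. (2021). They prove that the first escape from the origin follows a path of width one, with probability one for $L\le3$ and at least $1/2$ for $L>3$, and they conjecture the later steps. Li, Luo and Lyu (2021) introduced the greedy algorithm for symmetric factorizations. Their theorems reach later steps only under hypotheses on the trajectory itself. Kumar and Haupt (2024) study the initial phase for deep homogeneous networks.

The full sequence is known when the dynamics decouple. This covers aligned or identity initializations (Saxe et al., 2014; Chou et al., 2024; Wang and Chou, 2026) and diagonal networks (Berthier, 2023; Pesme and Flammarion, 2023).

For matrix sensing at depth two, Li, Ma and Zhang (2018) and Stöger and Soltanolkotabi (2021) prove recovery, and Jin et al. (2023) prove incremental learning. At greater depth, Arora et al. (2019) treat commuting measurements, and the survey of Chou, Maly and Rauhut (2026) presents general recovery as an expectation supported by experiments.

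### 2.3 Escape from a saddle

For a matrix $H$ and a network $b$, put $N_H(b)=\langle H,b_{L:1}\rangle$. The *escape flow* is
$$db/d\tau=\nabla N_H(b),\tag{3}$$
and $\tau(b)\in(0,\infty]$ denotes its lifetime when started at $b$.

Suppose that $H$ has a simple largest singular value $\mu>0$, with singular vectors $u,v$. Let $\mathcal T_H$ be the set of networks $b_j=L^{-1/2}u_ju_{j-1}^T$, where the $u_j$ are unit vectors and $u_Lu_0^T=uv^T$. We call $b$ *good* if $\tau(b)<\infty$ and the normalized solution of (3) converges to a point of $\mathcal T_H$.

**Lemma 2.1.** *If all widths are positive, almost every $b$ is good. Near $\mathcal T_H$ on the unit sphere, the function $g(\beta)=N_H(\mathcal T_H)-N_H(\beta)$ satisfies*
$$g(\beta)\asymp\operatorname{dist}(\beta,\mathcal T_H)^2\asymp\|\operatorname{grad}N_H(\beta)\|^2,$$
*locally uniformly in $H$.*

### 2.4 The greedy low-rank algorithm

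**Lemma 2.2.** *Let $X_k\in\mathcal M_k$ be simple, and let $u,v$ be the leading singular vectors of $-\nabla C(X_k)$. Up to a time shift, exactly one solution of (2) in $\mathcal M_{k+1}$ tends to $X_k$ as $t\to-\infty$ with its $(k+1)$th singular vectors tending to $\pm(u,v)$. Its row and column spaces trace paths of finite length near $-\infty$.*

We call this solution the *greedy path* from $X_k$. The greedy algorithm starts at $X_0=0$ and defines $X_{k+1}$ as the limit of the greedy path from $X_k$.

## 3 Theoretical Analysis

### 3.1 Assumptions

**Assumption 1.** For $k=0,\ldots,r-1$, the matrix $X_k$ is simple, and its greedy path converges to a nondegenerate minimum $X_{k+1}\in\mathcal M_{k+1}$.

**Assumption 2.** Every hidden width is at least $r$, and (1) starts at $\alpha\theta_0$ with $\alpha>0$.

Assumption 1 concerns only the cost and the depth. It makes no reference to the initialization or to the trajectory of the wide network. We write $X^\alpha(t)$ for the product along that trajectory.

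### 3.2 The saddle-to-saddle limit

**Theorem 3.1 (Greedy low-rank learning).** *Under Assumptions 1 and 2, for almost every $\theta_0$ there are times $0=\tau_0<\tau_1<\cdots<\tau_r<\tau_{r+1}\le\infty$ with the following properties as $\alpha\to0$.*

*(a) For $k=0,\ldots,r$, locally uniformly in $\tau\in(\tau_k,\tau_{k+1})$,*
$$X^\alpha(\tau/\alpha^{L-2})=X_k+O(\alpha^{L-1}).$$

*(b) For $k=1,\ldots,r$, there are times $t_k(\alpha)$ with $\alpha^{L-2}t_k(\alpha)\to\tau_k$ such that $X^\alpha(t_k(\alpha)+\cdot)$ converges locally uniformly to the greedy path from $X_{k-1}$.*

*(c) If $\nabla C(X_r)=0$, then $\tau_{r+1}=\infty$. If $C$ is analytic and $X_r$ minimizes it globally, then $\lim_{\alpha\to0}\lim_{t\to\infty}X^\alpha(t)=X_r$.*

**Theorem 3.2 (Genericity).** *Let $r\le\min(n_0,n_L)$ and $r<\max(n_0,n_L)$. Every smooth coercive cost satisfies Assumption 1 after a suitable compactly supported perturbation that is arbitrarily small in $C^\infty$. The assumption persists under all sufficiently small $C^\infty$ perturbations.*

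We make three comments. First, Theorem 3.1 applies with probability one to independent Gaussian weights. Only the jump times depend on the initialization and the hidden widths.

Second, some nondegeneracy is needed for a deterministic limit. If $C(X)=\|X-I\|^2/2$ in dimension at least two, symmetry rules out a preferred matrix of rank one.

Third, the proof follows Zhao, Yang and He (2019) in separating growing signal components from error components that keep their initial size. In their setting a norm bound on the errors suffices. Here the errors of one stage contain the signal of the next, so we must determine their limit after division by $\alpha$.

## 4 Application to Matrix Sensing

Let $y=\mathcal A(X^*)+w$, where $X^*$ has rank $r$, and take $C(X)=\|\mathcal A(X)-y\|^2/2$. The linear map $\mathcal A$ has the $(4r,\delta)$-Restricted Isometry Property if $\big|\|\mathcal A(Z)\|^2-\|Z\|^2\big|\le\delta\|Z\|^2$ whenever $\operatorname{rank}Z\le4r$. Put
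$$\Delta=\min_{1\le k\le r}\{\sigma_k(X^*)-\sigma_{k+1}(X^*)\}/\|X^*\|.$$

**Theorem 4.1 (Recovery at depth $L\ge3$).** *There is $c_L>0$, depending only on $L$, with the following property. Suppose that $\Delta>0$, that $\mathcal A$ has the $(4r,\delta)$-Restricted Isometry Property with $\delta\le c_L\Delta^7$, and that $\sqrt r\|\mathcal A^*w\|_{\rm op}\le\delta\|X^*\|$. Then Assumption 1 holds, and $X_k$ minimizes $C$ over matrices of rank at most $k$.*

*In particular, under Assumption 2 and for almost every $\theta_0$,*
$$\lim_{\alpha\to0}\|X^\alpha(\tau/\alpha^{L-2})-X^*\|\le4\sqrt r\,\|\mathcal A^*w\|_{\rm op},\qquad \tau_r<\tau<\tau_{r+1}.$$
*If $w=0$, then $\lim_{\alpha\to0}\lim_{t\to\infty}X^\alpha(t)=X^*$.*

Early stopping thus returns the rank-constrained least-squares estimator, with no shrinkage. For Gaussian measurements, the isometry condition holds with high probability from $O_L\{r(n_0+n_L)\Delta^{-14}\}$ observations (Candès and Plan, 2011). This is linear in the dimension, however wide the network is. Taking $\mathcal A$ to be the identity and $w=0$ shows that a randomly initialized network visits the successive truncated singular value decompositions of $X^*$.

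## 5 Discussion

Several questions remain. Our results concern the limit $\alpha\to0$ and give no explicit threshold for $\alpha$. Theorem 3.2 perturbs within smooth costs, and we have not shown that Assumption 1 holds for almost every quadratic cost. Such a result would offer a way to remove the gap condition from Theorem 4.1, whose exponent we have not optimized.

## A Some Useful Results

### A.1 Standard facts

We use the following facts about an equilibrium of a smooth vector field (Hirsch et al., 1977; Fenichel, 1977).

**(F1)** A local center-stable manifold contains every forward orbit that stays nearby.

**(F2)** If no eigenvalue has positive real part, a $C^3$ local center manifold contains every backward orbit that stays nearby. A $C^1$ retraction onto this manifold commutes with the flow, and forward orbits that stay nearby approach their images exponentially fast. If the center manifold consists of equilibria, the retraction sends each point to the limit of its orbit.

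We also use one fact about perturbed gradient flows.

**(F3)** Let $\beta'=\operatorname{grad}N(\beta)+o(1)$ on a sphere, with $N$ analytic. Then the limit points of $\beta$ are critical and lie on one level of $N$ (Benaïm, 1999). If the error vanishes or decays exponentially, then $\beta$ converges and has finite length (Huang and Takáč, 2001).

### A.2 Splitting off the active directions

Suppose that $\|D_j\|\le\varepsilon^2$ for all $j$. Put $a=\sigma_k(W_1)>0$, and suppose that $\varepsilon$ and $\sigma_{k+1}(W_1)$ are at most $c_0a$, where $c_0$ is a small constant depending on $L$.

Let $S_0$ be the leading $k$-dimensional right singular space of $W_1$, and let $S_j=W_jS_{j-1}$. Take orthonormal bases $E_j$ of $S_j$ and $F_j$ of $S_j^\perp$. Along a trajectory, choose the frames $F_j$ by parallel transport, so that $F_j^T\dot F_j=0$. In these bases
$$W_j=\begin{pmatrix}A_j&P_j\\0&B_j\end{pmatrix},\qquad P_1=0.$$

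We call this the *$k$-splitting*, and $B=(B_1,\ldots,B_L)$ its *residual network*. For $k=0$ we set $B=\theta$ and $F_j=I$. Splittings are nested: by triangularity, the $(k+1)$-splitting of $\theta$ comes from the $1$-splitting of $B$, and the frames multiply.

**Lemma A.1.** *Along (1), with any continuous matrix $M(t)$, we have $\|A_j^{-1}\|\lesssim1/a$, $\|P_j\|\lesssim\varepsilon^2/a$, $\|\dot F_j\|\lesssim\|\dot\theta\|/a$, and*
$$\dot B=\nabla N_{F_L^TMF_0}(B)+O(\varepsilon^2\|\dot\theta\|/a^2).\tag{4}$$
*For $k=0$ the error term is absent.*

*Proof.* The blocks of $D_j$ give
$$\begin{aligned}A_{j+1}^TA_{j+1}&=A_jA_j^T+P_jP_j^T+D_j^{11},\\ A_{j+1}^TP_{j+1}&=P_jB_j^T+D_j^{12},\\ B_{j+1}^TB_{j+1}+P_{j+1}^TP_{j+1}&=B_jB_j^T+D_j^{22}.\end{aligned}\tag{5}$$
By induction, $\dim S_j=k$, $\sigma_k(A_j)\ge a/2$, $\|B_j\|_{\rm op}\le a/4$ and $\|P_j\|\lesssim\varepsilon^2/a$.

Put $\omega_j=F_j^T\dot E_j$, so that $\dot F_j=-E_j\omega_j^T$. Differentiating the zero blocks gives
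$$\omega_jA_j=F_j^T\dot W_jE_{j-1}+B_j\omega_{j-1},\qquad A_1\omega_0^T=E_1^T\dot W_1F_0+\omega_1^TB_1.\tag{6}$$
Hence $\|\omega_j\|\lesssim\|\dot\theta\|/a$.

With $R_j=W_{L:j+1}^TMF_0$, we have
$$\dot B_j=F_j^TR_jB_{j-1:1}^T-\omega_jP_j.$$
The last term has the required size. Since $R_1=\dot W_1F_0$ and $E_j^TR_j=A_{j+1}^TE_{j+1}^TR_{j+1}$, we get $\|E_j^TR_j\|\lesssim\|\dot\theta\|/a^{j-1}$. Unrolling the identity
$$F_j^TR_j=B_{j+1}^TF_{j+1}^TR_{j+1}+P_{j+1}^TE_{j+1}^TR_{j+1}$$
gives $F_j^TR_j=B_{L:j+1}^TF_L^TMF_0+O(\varepsilon^2\|\dot\theta\|/a^{j+1})$. This proves (4). ∎

One consequence will be used twice. Let $B'$ be the residual network of a splitting with $a\asymp\rho$, where $M$ is bounded and $\|\dot\theta\|\lesssim\rho^{L-1}\lesssim\dot\rho$. Because $L\ge3$, (4) gives $\|dB'/d\rho\|\lesssim(\|B'\|^2+\varepsilon^2)/\rho^2$. Suppose that $Z=\|B'(\rho_0)\|+\varepsilon$ is sufficiently small relative to $\rho_0$. Integrating for as long as $\|B'\|\le2Z$ shows that this bound is never reached, and that
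$$\text{the total variation of }B'\text{ after }\rho_0\text{ is }O(Z^2/\rho_0).\tag{7}$$

### A.3 Dynamics near a nondegenerate minimum

Let $X_k$ be a nondegenerate minimum, and let $\mathcal K_k$ be the compact set of balanced networks with product $X_k$. The $k$-splitting is defined on a small neighborhood of $\mathcal K_k$. There we write
$$X=Y+F_LB_{L:1}F_0^T,\qquad Y=E_LE_L^TX\in\mathcal M_k,\qquad e=\|Y-X_k\|.$$
By compactness, a trajectory cannot leave this neighborhood while $e$, $\|B\|$ and $\varepsilon$ are sufficiently small.

**Lemma A.2.** *In this neighborhood, $\|\dot\theta\|\lesssim e+\|B\|^{L-1}$ and*
$$e(t)\lesssim e(t_0)\exp\{-c(t-t_0)\}+\sup_{[t_0,t]}\|B\|^{L-1}.$$

*Proof.* The case $k=0$ is immediate. Otherwise let $\Pi$ be the projector onto $\ker Y$. Criticality of $X_k$ gives $M=F_LF_L^TM\Pi+O(e+\|B\|^L)$. Triangularity gives $\|F_L^TW_{L:j+1}\|\lesssim\|B\|^{L-j}$.

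Take a unit vector $x\in\ker Y$ and put $x_j=W_{j:1}x$. Then $\|F_j^Tx_j\|\le\|B\|^j$ and $E_L^Tx_L=0$. Backward induction in
$$E_{j+1}^Tx_{j+1}=A_{j+1}E_j^Tx_j+P_{j+1}F_j^Tx_j$$
yields $\|W_{j:1}\Pi\|\lesssim\|B\|^j$. Substituting these bounds in (1) proves the first claim.

Next, $X^TM=W_1^T\dot W_1$ and $MX^T=\dot W_LW_L^T$. Nondegeneracy therefore gives $e\lesssim\|\dot\theta\|+\|B\|^L$. Let $\mathcal E=C(Y)-C(X_k)\asymp e^2$. Since $dC(X)/dt=-\|\dot\theta\|^2$ and $\|\dot X-\dot Y\|\lesssim\|B\|^{L-1}\|\dot\theta\|$,
$$\dot{\mathcal E}\le-\|\dot\theta\|^2+O(\|B\|^{L-1}\|\dot\theta\|)\le-c\mathcal E+O(\|B\|^{2L-2}).$$
Integration proves the second claim. ∎

## B Proofs of Lemmas, Propositions and Theorems

### B.1 Proof of Lemma 2.1

The polynomial $N=N_H$ is linear in each layer, so (3) has zero divergence. Let $K$ be the set of points whose forward orbits stay in a given closed ball, and let $\phi$ be the time-one map. As $\phi$ preserves volume and $\phi(K)\subset K$, we have $\int_KN\circ\phi=\int_KN$. But $N\circ\phi>N$ outside the null set $\{\nabla N=0\}$. Hence $K$ is null, and almost every orbit is unbounded.

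Write $b=\rho\beta$ with $\|\beta\|=1$. In the time $ds=\rho^{L-2}d\tau$,
$$\rho'=L\rho N(\beta),\qquad\beta'=\operatorname{grad}N(\beta).$$
An unbounded orbit must reach $N>0$. Since $N(\beta)$ is nondecreasing, the orbit then blows up at a finite $\tau$, while $s\to\infty$. By (F3), $\beta$ converges to a critical point on the sphere with positive value.

Consider a critical point with $\nabla N(\beta)=\lambda\beta$ and $\lambda\neq0$. The identity $\beta_{j+1}^T\nabla_{j+1}N=(\nabla_jN)\beta_j^T$ shows that it is balanced. Thus $\beta_j=\sum_ia_iu_{j,i}u_{j-1,i}^T$, with $a_i>0$ and orthonormal vectors in each layer. The equations for the two outer layers give
$$Hu_{0,i}=\lambda a_i^{2-L}u_{L,i},\qquad H^Tu_{L,i}=\lambda a_i^{2-L}u_{0,i}.\tag{8}$$

Let $\lambda>0$. The Hessian of $N-\lambda\|\cdot\|^2/2$ in the variables $a_i$ is $L(L-2)\lambda I$. If there are two or more terms, the spherical Hessian therefore has a positive eigenvalue.

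If there is one term, rescale so that $\beta_j=u_ju_{j-1}^T$ and $Hu_0=\nu u_L$. Decompose a perturbation of layer $j$ orthogonally as
$$x_ju_ju_{j-1}^T+q_ju_{j-1}^T+u_jp_j^T+Z_j.$$
On the tangent space $\sum_j x_j=0$, the Hessian is
$$-2\nu\sum_jx_j^2-\nu\sum_{j<L}\|q_j-p_{j+1}\|^2-\nu\sum_j\|Z_j\|^2+2q_L^THp_1-\nu\|q_L\|^2-\nu\|p_1\|^2.$$
For $\nu<\mu$ it has a positive eigenvalue. For $\nu=\mu$ it is negative semidefinite, with kernel the tangent space of $\mathcal T_H$. This proves the estimates on $g$.

Finally, (F1) and a countable cover show that only a null set of directions converges to critical points with a positive Hessian eigenvalue, as in Lee et al. (2016). ∎

### B.2 Proof of Lemma 2.2

We first describe (2) on $\mathcal M_{j+q}$ near a critical matrix $X'\in\mathcal M_j$. Let $Y$ be the rank-$j$ truncation of $X$. Choose smooth orthonormal bases $Q_0(Y)$ of $\ker Y$ and $Q_L(Y)$ of $\ker Y^T$. Then
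$$X=Y+Q_Lb_{L:1}Q_0^T,$$
where $b=\rho\beta$ is balanced of hidden width $q$.

Apply Lemma A.1 with $\varepsilon=0$, and pass from the parallel frames to $Q_0,Q_L$. With $H=Q_L^TMQ_0$, this gives
$$\dot Y=G(Y,\rho,\beta),\quad\dot\rho=L\rho^{L-1}N_H(\beta),\quad\dot\beta=\rho^{L-2}\operatorname{grad}N_H(\beta)+J(Y,\beta)\dot Y.\tag{9}$$
The last term is an infinitesimal rotation of the input and output spaces.

For $i\ge1$ we have $(XX^T)^{i/L}=(YY^T)^{i/L}+Q_L(b_Lb_L^T)^iQ_L^T$, and similarly for $X^TX$. These formulas extend (9) smoothly to all unit $\beta$ and all $\rho$ near zero. The field $G(Y,0,\beta)$ is (2) on $\mathcal M_j$. Criticality of $X'$ gives $G(X',\rho,\beta)=O(\rho^L)$. Let $H'$ be the value of $H$ at $X'$.

Now take $X'=X_k$ and $q=1$. The set $\mathcal T_{H'}$ consists of finitely many nondegenerate maxima, which differ by hidden signs. Fix one, $\beta^*$. At $(X_k,0,\beta^*)$ the center space is $\{\delta Y=0\}$, and all other eigenvalues are negative.

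By (F2), an orbit tending to this point as $t\to-\infty$ lies on a center manifold $Y=h(\rho,\beta)$. Nearby equilibria also lie on it, so $h(0,\beta)=X_k$. Substitute $\dot Y=h_\rho\dot\rho+h_\beta\dot\beta$ in (9), solve for $\dot\beta$, and divide by $\rho^{L-2}$. We obtain the $C^2$ system
$$\rho'=L\rho\{N_{H'}(\beta)+O(\rho)\},\qquad\beta'=\operatorname{grad}N_{H'}(\beta)+O(\rho).$$

Its equilibrium $(0,\beta^*)$ is hyperbolic, and the unstable manifold is a $C^1$ curve transverse to $\{\rho=0\}$. Exactly one branch has $\rho>0$. This branch is balanced, because (9) conserves the matrices $D_j$ of $b$ and $b\to0$. Existence, uniqueness and finite length follow. ∎

### B.3 The remainder after an escape

Let $b$ be good for $H$. Its $1$-splitting is defined near the blow-up time. The frames converge because $\beta$ has finite length, and the residual network converges by (7).

Fix orthonormal bases of $v^\perp$ and $u^\perp$, and choose the outer frames to have these limits. Denote the limit of the residual network by $\Gamma_H(b)$. It is defined up to hidden rotations.

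**Lemma B.1.** *If $\mathcal N$ is a null set of residual networks that is invariant under hidden rotations, then $\{b\text{ good}:\Gamma_H(b)\in\mathcal N\}$ is null.*

*Proof.* In the $1$-splitting, choose signs so that the scalars $A_j$ are positive. Put $O_j=(E_j,F_j)$ and $\xi=1/A_1$, and let $d_j$ be the first row of $O_j^TD_jO_j$. Consider the variables
$$z=(\xi,d,B,O_0,O_L).$$
By (5), $\xi A_j=1+O(\xi^2)$ and $P_j=O(\xi)$ are analytic functions of $z$ near $\xi=0$. For small $\xi>0$, the map $(z,O_1,\ldots,O_{L-1})\mapsto b$ is a submersion, since the splitting provides smooth local sections through each point.

Use the time $ds=\xi^{2-L}d\tau$. By homogeneity and (6), the quantities $\xi^{L-1}O_j^T\dot b_jO_{j-1}$ and $\xi^{L-2}\omega_j$ are analytic in $z$. For hidden layers, the latter vanish at $\xi=0$. The derivative $dB/ds$ is an analytic function divided by $\xi$, and it is $O(\xi)$ by (4).

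Thus $z$ obeys an autonomous system that is analytic across $\xi=0$, with $\xi'=-\xi\{E_L^THE_0+O(\xi)\}$. On $\{\xi=0\}$ the variables $d$ and $B$ are constant, and
$$E_L'=(I-E_LE_L^T)HE_0,\qquad E_0'=(I-E_0E_0^T)H^TE_L.$$

The set $\mathcal Z=\{\xi=0,\ E_LE_0^T=uv^T\}$ is therefore a manifold of equilibria. Its normal eigenvalues have the form $-\mu$ or $-\mu\pm\sigma_i(H)$ with $i\ge2$, and are all negative. By (F2), the limit map is a $C^1$ retraction onto $\mathcal Z$, and hence a submersion near $\mathcal Z$.

By Fubini's theorem, the points of $\mathcal Z$ that represent elements of $\mathcal N$ form a null set. Their preimage under the limit map is null, and so is the corresponding set of networks. Every good $b$ with $\Gamma_H(b)\in\mathcal N$ enters this set at some rational time. Flow maps are local diffeomorphisms, so these $b$ form a null set. ∎

### B.4 Gradient flow dynamics

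We fix orthonormal bases $\bar F_0^k$ of $\ker X_k$ and $\bar F_L^k$ of $\ker X_k^T$, and put $H_k=-(\bar F_L^k)^T\nabla C(X_k)\bar F_0^k$. For $k=0$ we use the standard bases. To obtain the bases for $k+1$, multiply those for $k$ by the bases used to define $\Gamma_{H_k}$, and parallel transport them along the greedy path. The transport has limits at both ends, by Lemma 2.2 and exponential convergence to $X_{k+1}$. None of these bases depends on $\theta_0$.

We say that the flow *arrives at $X_k$ at time $\tau_k$ with remainder $b$* if there are times $t^\alpha$, and frames for the $k$-splitting at those times, such that
$$\alpha^{L-2}t^\alpha\to\tau_k,\quad\operatorname{dist}(\theta,\mathcal K_k)\to0,\quad(F_0,F_L)\to(\bar F_0^k,\bar F_L^k),\quad B/\alpha\to b.\tag{10}$$
Let $b(\tau)$ solve (3) with $H=H_k$, starting at $b$. Throughout, $\varepsilon=O(\alpha)$ by the conservation laws.

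**Proposition 1 (Plateau dynamics).** *Assume (10), and let $T<\tau(b)$. Uniformly for $t=t^\alpha+\tau/\alpha^{L-2}$ with $0\le\tau\le T$, we have $B(t)/\alpha\to b(\tau)$, the outer frames keep their limits, and*
$$e(t)\lesssim o(1)\exp\{-c(t-t^\alpha)\}+\alpha^{L-1}.$$

*Proof.* Stop the flow if $\|B\|/\alpha$ reaches $1+\max_{[0,T]}\|b\|$. Until then, Lemma A.2 gives the bound on $e$ and $\int\|\dot\theta\|\,dt=o(1)$. Hence the frames move by $o(1)$, and $F_L^TMF_0\to H_k$ uniformly.

After division by $\alpha$, the accumulated error in (4) is $o(1)$. Gronwall's inequality in the time $\tau$ gives $B/\alpha\to b(\tau)$. In particular, the flow is not stopped when $\alpha$ is small. ∎

**Proposition 2 (Transition dynamics).** *Assume (10), with $k<r$ and $b$ good for $H_k$. Then the flow arrives at $X_{k+1}$ at time $\tau_k+\tau(b)$ with remainder $\Gamma_{H_k}(b)$. After a time shift, its product converges locally uniformly to the greedy path from $X_k$.*

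*Proof.* Fix small $\zeta,\eta>0$. Choose $T<\tau(b)$ such that:

- $\|b(T)\|=\max_{[0,T]}\|b\|\ge1/\zeta$;
- the direction of $b(T)$ is within $\zeta$ of $\mathcal T_{H_k}$;
- the outer frames and residual network of the $1$-splitting of $b(T)$ are within $\zeta$ of their limits.

Put $t_1=t^\alpha+T/\alpha^{L-2}$, and write $B=\rho\beta$ in the $k$-splitting. In Steps 1 and 2, constants are independent of $\zeta,\eta,T$, and $\alpha$ is small in terms of these.

*Step 1: the signal grows.* Let $2c_1$ be the value of $LN_{H_k}$ on $\mathcal T_{H_k}$. Consider the maximal interval after $t_1$ on which $\rho\le\eta$, $\dot\rho\ge c_1\rho^{L-1}$, and $\beta$ stays in a fixed small neighborhood of $\mathcal T_{H_k}$. These conditions hold strictly at $t_1$, by Proposition 1 and (4).

On this interval, Lemma A.2 gives
$$e+\|\dot\theta\|\lesssim\rho^{L-1}\lesssim\dot\rho.\tag{11}$$
The network and its frames therefore travel a distance $O(\rho(t))$ between $t_1$ and $t$. Let $H^\alpha$ be the value of $F_L^TMF_0$ at $t_1$, so that $H^\alpha\to H_k$. Then (4) becomes
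$$\dot B=\nabla N_{H^\alpha}(B)+O(\rho^L).$$

Let $g$ be the function of Lemma 2.1 for $H^\alpha$, and put $s=\log\rho$. We obtain $d\sqrt g/ds\le-c\sqrt g+O(\rho)$ and $\|d\beta/ds\|\lesssim\sqrt g+\rho$. Consequently
$$\sqrt g\lesssim\zeta\{\rho(t_1)/\rho\}^c+\rho,\qquad\operatorname{length}(\beta)\lesssim\zeta+\eta.\tag{12}$$

The conditions on $\beta$ and $\dot\rho$ thus remain strict. The interval ends at a time $t_2$ with $\rho(t_2)=\eta$. Since $\dot\rho\asymp\rho^{L-1}$, we have $t_2-t_1\to\infty$ and $\alpha^{L-2}(t_2-t_1)\lesssim\zeta$. For small $\alpha$, the time $t_2$ is the first time after $t^\alpha$ at which $\rho=\eta$, so it does not depend on $T$ or $\zeta$. Hence $\alpha^{L-2}t_2\to\tau_k+\tau(b)$.

*Step 2: the errors stay frozen.* On $[t_1,t_2]$, the $(k+1)$-splitting is defined with $a\asymp\rho$. Let $B'$ be its residual network, with frames at $t_1$ matched to those of $b(T)$. By (7) and (11), $B'$ changes by $O(\alpha^2/\rho(t_1))=O(\alpha\zeta)$. Thus
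$$B'(t_2)/\alpha=\Gamma_{H_k}(b)+O(\zeta).$$

The subspaces of the $1$-splitting are smooth functions of $\beta$ near $\mathcal T_{H_k}$. By nesting and (12), the outer frames at $t_2$ are within $O(\zeta+\eta)$ of the bases assigned to the start of the greedy path.

*Step 3: the limit is the greedy path.* Take any subsequential limit of $\theta(t_2+\cdot)$ as $\alpha\to0$. It is a balanced solution of (1), and its product has rank $k+1$ by Step 2.

For negative times, (11) and (12) pass to the limit. They show that the product tends to $X_k$ at $-\infty$, with the singular vectors required in Lemma 2.2. It is therefore the greedy path, and the condition $\rho=\eta$ fixes the time shift. All subsequences give the same product, which proves the second claim.

*Step 4: transport.* Fix $T'>0$. On $[t_2,t_2+T']$, the subspaces $S_0,S_L$ of the $(k+1)$-splitting converge in $C^1$ to the row and column spaces of the greedy path. Their parallel transports therefore converge as well. These transports are isometries, so they do not amplify the error from Step 2. Also, (4) shows that $B'$ changes by $O(\alpha^2)$ on this interval.

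Take $\eta$ and $\zeta$ small, then $T'$ large, and then $\alpha$ small. At time $t_2+T'$, all four errors in (10), for the index $k+1$, are then arbitrarily small. A diagonal choice completes the proof. ∎

### B.5 Proof of Theorem 3.1

Let $\mathcal G_r$ be the set of all residual networks at stage $r$. For $k<r$, define
$$\mathcal G_k=\{b:\ b\text{ is good for }H_k,\ \Gamma_{H_k}(b)\in\mathcal G_{k+1}\}.$$
These sets are invariant under hidden rotations. By Lemmas 2.1 and B.1 and backward induction, each has full measure.

Take $\theta_0\in\mathcal G_0$. Put $b^0=\theta_0$, $b^{k+1}=\Gamma_{H_k}(b^k)$ for $k<r$, and $\tau_{k+1}=\tau_k+\tau(b^k)$ for $k\le r$. Condition (10) holds for $k=0$ with $t^\alpha=0$. Proposition 2 gives it for every $k\le r$ and proves (b). Proposition 1 then proves (a), since $\|X-X_k\|\le e+\|B\|^L$.

If $\nabla C(X_r)=0$, then $H_r=0$ and $\tau(b^r)=\infty$. If $C$ is analytic and $X_r$ is a global minimizer, apply the Łojasiewicz inequality near the compact set $\mathcal K_r$. A trajectory that comes within $o(1)$ of this set has remaining length $o(1)$. This proves (c). ∎

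### B.6 Proof of Theorem 3.2

*Step 1: critical matrices.* For $j\le r$, the pairs $(X,M)$ with $X\in\mathcal M_j$, $X^TM=0$ and $MX^T=0$ form a manifold of dimension $n_0n_L$. Map it to matrix space by $(X,M)\mapsto\nabla C(X)+M$. A regular value $T$ makes $C-\langle T,\cdot\rangle$ a Morse function on $\mathcal M_j$. The pairs with $\operatorname{rank}M<\min(n_0,n_L)-j$ form a null set, and so does their image.

By Sard's theorem, we may add a small linear term, cut off far away, to achieve the following. In $\{C\le C(0)+1\}$, every critical matrix of rank $j\le r$ has a nonsingular Hessian on $\mathcal M_j$ and a gradient of rank $\min(n_0,n_L)-j$.

These matrices are isolated within each rank. The condition on the gradient prevents them from accumulating at a lower rank. There are therefore finitely many. By LaSalle's principle, every orbit of (2) of rank at most $r$ in this sublevel set converges to one of them.

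*Step 2: for $k<r$, almost every such orbit in $\mathcal M_{k+1}$ converges to a nondegenerate minimum of rank $k+1$.* Saddles of that rank attract null sets, by (F1). It remains to treat a limit $X'$ of rank $j\le k$. Use (9) with $q=k+1-j$.

The linearization of the $Y$-equation is hyperbolic. Its forcing is $O(\rho^L)$, and $\dot\rho/\rho\to0$. Variation of constants on the stable and unstable subspaces gives $\|Y-X'\|+\|\dot Y\|\lesssim\rho^L$ at late times. In the time $ds=\rho^{L-2}dt$, which tends to infinity, we thus have $\beta'=\operatorname{grad}N_{H'}(\beta)+O(\rho)$.

By (F3), $\beta$ approaches balanced critical points on one level. This level is not positive, since $\rho\to0$. Nor is it zero. Otherwise $\nabla N_{H'}=0$ at a nonzero balanced network, which would give $H'$ both a left and a right kernel, contrary to Step 1. The level is therefore negative, and $\rho$ decays exponentially in $s$. By (F3), $\beta$ converges to some $\beta^*$ satisfying (8) with $\lambda<0$.

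Suppose first that $X'$ is not a local minimum on $\mathcal M_j$. The center-stable manifold at $(X',0,\beta^*)$ then meets each slice of fixed $(\rho,\beta)$ in a null set of $Y$.

Otherwise, use (F2) to retract the orbit onto a center manifold, and divide the field there by $\rho^{L-2}$, as in Section B.2. The retracted orbit still has $\rho>0$, since $\rho$ decays only polynomially in $t$. It eventually lies in the center-stable manifold of $(0,\beta^*)$ for the rescaled field.

By transposing, assume $n_L>r$. There is then a unit vector in the residual output space orthogonal to all the $u_{L,i}$ in (8). Rotating $u_{L,1}$ towards it through an angle $\varphi$ changes $N_{H'}$ to a constant plus $\lambda a_1^2\cos\varphi$. The second derivative at zero is positive. Hence the preimage of this center-stable manifold lies in a $C^1$ hypersurface transverse to these rotations. The rotations preserve rank and balancedness.

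In both cases, Fubini's theorem gives a null set of pairs $(Y,b)$ with $b$ balanced of rank $q$. A countable cover and backward images under the flow complete Step 2.

*Step 3: moving the greedy path.* This step is the usual local perturbation argument for gradient systems; compare Smale (1961). Suppose that $X_0,\ldots,X_k$ have been constructed, with $k<r$. By a further small perturbation of the gradient at $X_k$ in directions normal to $\mathcal M_k$, we may assume that $X_k$ is simple. Indeed this can be arranged at once in Step 1, since pairs $(X,M)$ with a repeated nonzero singular value of $M$ also form a null set.

Choose a small closed ball around a point of the greedy path from $X_k$. Take it to contain no critical matrix and no matrix of rank at most $k$. Small perturbations supported there change neither the critical matrices nor the earlier paths.

Use perturbations that vanish on the path and whose gradients along it are normal and concentrated near one point. By the variational equation, finitely many of them produce displacements at a later time that, together with the velocity, span the tangent space of $\mathcal M_{k+1}$.

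Once the cost falls below its minimum on the ball, the orbit follows the unperturbed field. By Step 2, some arbitrarily small perturbation makes it converge to a nondegenerate minimum. Induction on $k$ proves density.

For openness, nondegenerate minima and simple singular values persist under perturbation. The local invariant manifolds in Section B.2 vary continuously with the field. Convergence to a hyperbolic sink is stable under small changes of the field and of the initial point. ∎

### B.7 Proof of Theorem 4.1

Normalize $\|X^*\|=1$. Write $\sigma_k=\sigma_k(X^*)$, and let $X_k^*$ be the rank-$k$ truncation of $X^*$. Constants now depend only on $L$. Polarizing the isometry condition gives
$$M(X)=X^*-X+O(\delta)\quad\text{in operator norm}\tag{13}$$
for bounded $X$ of rank at most $r$.

If $Y,Y'$ have rank at most $k$, $\sigma_k(Y')>0$, and $Z$ is normal to $\mathcal M_k$ at $Y'$, then
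$$|\langle Z,Y-Y'\rangle|\le\frac{\|Z\|_{\rm op}}{2\sigma_k(Y')}\|Y-Y'\|^2.\tag{14}$$
Indeed, $Y'$ is a best rank-$k$ approximation to $Y'\pm\sigma_k(Y')Z/\|Z\|_{\rm op}$.

*Step 1: the minima.* Let $X_k$ minimize $C$ over rank at most $k$. Comparison with $X_k^*$ gives $\|X_k-X^*\|^2\le\|X_k^*-X^*\|^2+O(\delta)$. Applying (14) at $X_k^*$ yields
$$e_0:=\max_{k\le r}\|X_k-X_k^*\|\lesssim\sqrt{\delta/\Delta}.$$
Thus $X_k$ has rank $k$ and is critical.

For $k\ge1$, let $Y\in\mathcal M_k$ satisfy $e=\|Y-X_k\|\le\Delta/20$. By (13), the ratio of $\|M\|_{\rm op}$ to the $k$th singular value is at most $1-\Delta/2$, both at $Y$ and at $X_k$. Let $V$ be the tangential part of $\nabla C(Y)$, and let $\mathcal E=C(Y)-C(X_k)$. Expanding the quadratic cost and applying (14) at both points gives
$$\Delta e^2/8\le\mathcal E\le2e^2,\qquad\langle V,Y-X_k\rangle\ge\Delta e^2/4.\tag{15}$$
Also $\|V\|\lesssim e$, using $Y^TM(X_k)=(Y-X_k)^TM(X_k)$ and its analogue on the right.

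Hence $X_k$ is a nondegenerate minimum, and is the only critical point of rank $k$ within distance $\Delta/20$. For $k<r$, (13) shows that it is simple. The leading singular vectors of $M(X_k)$ are within $O\{(e_0+\delta)/\Delta\}$ of the $(k+1)$th singular vectors $u^*,v^*$ of $X^*$.

*Step 2: the greedy path.* Write the path from $X_k$ as $X=Y+\lambda uv^T$, where $Y$ is its rank-$k$ truncation. Put
$$x^2=\|u-u^*\|^2+\|v-v^*\|^2,\qquad p=1-2/L.$$
Work until the path leaves the region
$$e<\Delta/20,\qquad x<c'\Delta,\qquad\lambda<\sigma_{k+1}+\Delta/4,$$
where $c'$ is a small constant. From (2) and (13),
$$\dot\lambda=L\lambda^{1+p}\{\sigma_{k+1}-\lambda+O(x+\delta)\}.$$
Choose $c'$ and $c_L$ so that the error is below $\Delta/100$. Then $\lambda$ increases until it is within $\Delta/50$ of $\sigma_{k+1}$, and it stays there. In particular, $\sup_{s\le t}\lambda(s)\le2\lambda(t)$.

For $k\geq1$, we have $\dot Y=\mathcal P(-V+Z)$, where $\|Z\|\le\delta\lambda$ and $\mathcal P$ is a positive definite operator on the tangent space. To see this, use the singular bases of $X$, with singular values $\lambda_i$. Equation (2) multiplies entry $(i,j)$ of $M$ by a factor that is symmetric in $i,j$ and comparable to $\max(\lambda_i,\lambda_j)^{1+p}$. Differentiating the truncation removes the normal entries. It also multiplies the symmetric and antisymmetric parts of each pair $(i,k+1)$ by $\lambda_i/(\lambda_i-\lambda)$ and $\lambda_i/(\lambda_i+\lambda)$, respectively.

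The eigenvalues of $\mathcal P$ thus lie between $c\Delta^2$ and $O(1/\Delta)$. By (15),
$$\dot{\mathcal E}\le-c\Delta^4\mathcal E+O(\delta^2\lambda^2/\Delta).$$
Since $\mathcal E\to0$ at $-\infty$, we get $e\lesssim\delta\lambda/\Delta^3$ and $\|\dot Y\|\lesssim\delta\lambda/\Delta^4$. Both bounds are trivial for $k=0$.

Differentiating $Y^Tu=0$ bounds the component of $\dot u$ in the column space of $Y$ by $O(\delta\lambda/\Delta^5)$. Its remaining component is $\lambda^p$ times the projection of $Mv$ off the column space of $X$. With $R=X^*-X_k^*$, it follows that
$$\dot u=\lambda^p\{(I-uu^T)Rv+O(e_0+\delta/\Delta^5)\},$$
and similarly for $v$.

We have $\sigma_{k+1}-u^TRv\ge\Delta x^2/4$. Differentiating $x^2=4-2\langle u,u^*\rangle-2\langle v,v^*\rangle$ therefore gives
$$\dot x\le\lambda^p\{-\Delta x/4+O(e_0+\delta/\Delta^5)\}.$$
Thus $x\lesssim e_0/\Delta+\delta/\Delta^6\lesssim\sqrt{c_L}\,\Delta$.

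For small $c_L$, the path never leaves the region. It eventually stays within $\Delta/20$ of $X_{k+1}$, the only critical point there, and so converges to it. This proves Assumption 1.

Finally, $C(X_r)\le C(X^*)$ gives
$$\tfrac12(1-\delta)\|X_r-X^*\|^2\le\sqrt{2r}\,\|\mathcal A^*w\|_{\rm op}\|X_r-X^*\|.$$
The remaining claims follow from Theorem 3.1. ∎
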